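\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}

\begin{document}

\title[A positive mass theorem for convex cones]{A positive mass theorem for manifolds asymptotic to a convex cone}
\author{Claude}
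\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a positive mass theorem, with rigidity, for manifolds with corners which are asymptotic to an arbitrary piecewise smooth convex cone in $\R^n$. It holds for every $n\ge3$ and requires no spin structure. The case of a half-space contains the theorem of Almaraz, Barbosa and de Lima. We also show that every non-convex polyhedral cone carries a metric with positive scalar curvature, mean convex faces, Euclidean dihedral angles and negative mass. Hence the positive mass theorem holds over a polyhedral cone if and only if the cone is convex.
\end{abstract}

\maketitle

\section{Introduction and statements of the results}

Let $(M^n,g)$, $n\ge 3$, be a connected, oriented and complete Riemannian manifold with corners. By this we mean that $M=\{f_1\le0,\dots,f_l\le0\}$ for smooth functions $f_i$ on a Riemannian manifold without boundary, and that each $x\in\p M$ is the origin of a chart in which $M$ is a convex polyhedral cone with non-empty interior. In this chart the $f_i$ vanishing at $x$ are required to be linear up to positive factors, one for each facet. The \emph{faces} of $M$ are the sets $F_i=M\cap\{f_i=0\}$. We write $\nu_i$ (or $\nu$) for their outward unit normals, $A=\nabla\nu$ for their second fundamental forms, $H=\tr A$, and $R$ for the scalar curvature. Points lying on exactly two faces $F_i,F_j$ form the \emph{edges}, where the dihedral angle is $\theta=\pi-\angle(\nu_i,\nu_j)$.

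Our model is a closed convex cone $P\subsetneq\R^n$ with non-empty interior which is \emph{piecewise smooth}: $P\setminus\{0\}$ is a manifold with corners defined by homogeneous functions $f_1,\dots,f_k$. Half-spaces, all convex polyhedral cones and circular cones are examples. We denote by $N_i^0$ the outward unit normals of $P$, and we fix a unit vector $o$ with $-o$ in the interior of $P$. Then $\la N^0_i,o\ra>0$.

We say that $(M,g)$ is \emph{asymptotic to $P$} if there is a compact set $K_0$ with the following two properties. First, a component $M_\infty$ of $M\setminus K_0$ is identified, face by face, with $P\cap\{r>1\}$, where $r=|x|$, and $h=g-\delta$ satisfies
\begin{equation}\label{decay}
|h|+r|\p h|+r^2|\p^2h|=O(r^{-\tau})\quad\text{for some }\tau>\tfrac{n-2}{2}.
\end{equation}
Second, the other components of $M\setminus K_0$, on which the metric is arbitrary, do not meet $\p M$. We set $r=1$ outside $M_\infty$.

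A \emph{comparison map} $N$ is a family of smooth maps $N_i$ from $F_i$ to the hemisphere $\{\la\cdot,o\ra>0\}\subset\Sph^{n-1}$ such that $N_i=N_i^0$ on $M_\infty$. On the faces and edges, respectively, we put
\[
q=H-|dN_i|_{\tr},\qquad \omega=\angle(\nu_i,\nu_j)-\angle(N_i,N_j),
\]
where $|\cdot|_{\tr}$ is the sum of the singular values. For a convex Euclidean domain with its Gauss map, $R$, $q$ and $\omega$ all vanish.

\begin{definition}\label{defmass}
Let $S_r=P\cap\{|x|=r\}$ and $\mu=x/r$. The \emph{mass} of $(M,g)$ in the given chart is $\m=\lim_{r\to\infty}\m(r)$, where
\[
\m(r)=\int_{S_r}(h_{ab,b}-h_{bb,a})\mu^a-\sum_i\int_{S_r\cap F_i}h(N^0_i,\mu)
\]
and the measures are Euclidean.
\end{definition}

If $R,q,\omega\ge0$ near infinity, the limit exists in $(-\infty,+\infty]$; see Proposition \ref{flux}.

When $P$ is a half-space and $N$ is constant, $\m$ is the mass studied by Almaraz, Barbosa and de Lima \cite{ABL}. They proved that $R\ge0$ and $H\ge0$ imply $\m\ge0$, with equality only for the half-space, if $n\le7$ or $M$ is spin. Their doubling argument reduces the problem to the classical positive mass theorem \cite{SY,Wi}. That theorem is now available in all dimensions (see Brendle and Wang \cite{BW2} and the references there), so the two restrictions can be removed for the half-space. For $n\le 7$, Eichmair and Koerber \cite{EK} proved the corresponding Penrose inequality, and C.~Li \cite{LiC} allowed arbitrary further ends. The quarter-space is treated by Almaraz and Wang \cite{AW}.

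Doubling applies only to cones whose reflections tile $\R^n$. It says nothing about a wedge of generic angle, for instance, or about a cone with a curved face. Our main result covers all of these.

\begin{theorem}\label{main}
Let $n\ge3$, let $(M,g)$ be asymptotic to a piecewise smooth convex cone $P$, and let $N$ be a comparison map. If
\begin{equation}\label{hyp}
R\ge0,\qquad q\ge0,\qquad\omega\ge0,
\end{equation}
then $\m\ge0$. Equality holds if and only if there is an isometry of $M$ onto a closed convex subset of $\R^n$ whose outward unit normal along the image of $F_i$ is $N_i$.
\end{theorem}

Taking each $N_i$ constant, we obtain the following statement. Its case $k=1$ contains the main theorem of \cite{ABL}.

\begin{corollary}\label{poly}
Let $(M,g)$ be asymptotic to the convex polyhedral cone $P$ with facet normals $N_1,\dots,N_k$, and let its faces be $F_1,\dots,F_k$. Suppose that $R\ge0$, that $H\ge0$ on each face, and that the dihedral angle between $F_i$ and $F_j$ is at most $\pi-\angle(N_i,N_j)$. Then $\m\ge0$. Equality holds if and only if $M$ is isometric, face by face, to a polyhedron $\{x:\la N_i,x\ra\le c_i,\ 1\le i\le k\}$. If the $N_i$ are linearly independent, this polyhedron is a translate of $P$.
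\end{corollary}

Convexity cannot be dropped. By a \emph{polyhedral cone} we mean a finite union of convex polyhedral cones which is a topological $n$-manifold with boundary and has connected interior. Definition \ref{defmass} makes sense for any such cone.

\begin{theorem}\label{counter}
Let $P\subset\R^n$, $n\ge3$, be a non-convex polyhedral cone. There is a smooth metric $g$ on $\R^n$, satisfying \eqref{decay} with $\tau=n-2$, such that $(P,g)$ has $R>0$, has $H\ge0$ on each face, has the same dihedral angles as $(P,\delta)$, and has finite negative mass.
\end{theorem}

The main outside ingredient in Theorem \ref{main} is the recent scalar-mean comparison theorem for smooth boundaries of Wang, Wang, Xie and Zhu \cite{WWXZ}, with a refinement by Jiang and Wang \cite{JW}. It is stated as Theorem \ref{ext} below. As in Lohkamp's reduction \cite{Lo}, we show that negative mass leads to a forbidden metric which is Euclidean near infinity. We work with a quadratic form instead of a conformal factor, so no equation has to be solved on a domain with corners.

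The hypotheses of Corollary \ref{poly} are those of Gromov's dihedral rigidity conjecture for compact polytopes \cite{G}, whose relation to the ADM mass is discussed in \cite{LiP,MP}. That conjecture has been treated by index theory \cite{WXY}, and by rounding off the corners by Brendle \cite{Br}, Brendle and Wang \cite{BW1} and Bi \cite{Bi}. Our rounding follows the strategy of these last papers. For rigidity we vary the metric, as in \cite{ABL}, and then use Reilly's formula, as is done for balls in \cite{WWXZ}.

\begin{remark}
One may also allow finitely many further ends asymptotic to convex cones, provided that \eqref{hyp} holds there and $N$ stays in a compact subset of the hemisphere. Cut each of them along a large coordinate sphere and put $N=o$ on the new face. This face has $H>0$ and meets the others at angles close to $\pi/2$, so Theorem \ref{main} applies and gives $\m>0$. We do not treat further ends which have non-compact boundary and no prescribed asymptotics, as \cite{LiC} does for the half-space when $n\le7$. Our results hold in every chart satisfying \eqref{decay}, and we do not discuss changes of chart.
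\end{remark}

Section \ref{secvar} relates the mass to the first variations of $R$, $q$ and $\omega$. Theorem \ref{main} is proved in Section \ref{secmain} and Theorem \ref{counter} in Section \ref{secnon}. The rounding of corners is carried out in the appendix.

\section{Variational formulas and the mass}\label{secvar}

Let $\dot g$ be a variation of $g$ and put $\Cc=\dv\dot g-d\tr\dot g$. Along an edge, let $\eta_i$ be the unit conormal pointing into $F_i$. Then
\begin{equation}\label{var}
\begin{gathered}
\dot R=\dv\Cc-\la\Ric,\dot g\ra,\qquad
2\dot H=-\Cc(\nu)-\dv_{F}\big(\dot g(\nu)^\top\big)-\la A,\dot g\ra,\\
2\dot\theta=\dot g(\nu_i,\eta_i)+\dot g(\nu_j,\eta_j).
\end{gathered}
\end{equation}
The first two formulas are standard. The third follows by differentiating $\cos\theta=\la\eta_i,\eta_j\ra$ and using $\sin\theta\,\nu_i=\cos\theta\,\eta_i-\eta_j$. It is valid for reflex angles too.

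Let $[dN]=(dN^*dN)^{1/2}$, computed with $g$. For small $\dot g$ we have
\begin{equation}\label{trace}
|dN|_{\tr,g+\dot g}=|dN|_{\tr,g}-\tfrac12\la[dN],\dot g\ra+O(|dN||\dot g|^2).
\end{equation}
Indeed, if $G=(I+\dot g|_{TF})^{-1/2}$, the left side is the trace norm of $[dN]G$. It is at least $\tr([dN]G)$ and, by Cauchy--Schwarz, at most $\frac12\tr[dN]+\frac12\tr([dN]G^2)$. Both bounds have the stated expansion.

Put $\kappa(s)=s^{(n-2)/2-\tau}$, which tends to zero as $s\to\infty$.

\begin{proposition}\label{flux}
For $s<s'$ large,
\begin{equation}\label{fluxeq}
\m(s')-\m(s)=\int R+2\int q+2\int\omega+O(\kappa(s)^2),
\end{equation}
where the integrals are taken over the interior, the faces and the edges of $\{s\le r\le s'\}$. In particular, if $R,q,\omega\ge0$ near infinity, then $\m$ exists in $(-\infty,+\infty]$, and it is finite exactly when the three functions are integrable on $M_\infty$.
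\end{proposition}

\begin{proof}
We use \eqref{var} and \eqref{trace} at the Euclidean metric, with $\dot g=h$. Since $P$ is convex, $[dN]$ is its second fundamental form $A^0=O(r^{-1})$. Therefore
\begin{align*}
R&=\dv\Cc+O(r^{-2\tau-2}),\\
2q&=-\Cc(N)-\dv_F(h(N)^\top)+O(r^{-2\tau-1}),\\
2\omega&=-h(N_i,\eta_i)-h(N_j,\eta_j)+O(r^{-2\tau}).
\end{align*}
Apply the divergence theorem in the region and on each face. The terms $\Cc(N)$ cancel, and so do the terms on the edges. What remains is $\m(s')-\m(s)$. The error terms integrate to $O(\kappa(s)^2)$, as does the difference between Euclidean and Riemannian measures.
\end{proof}

The next proposition is the easy half of the equality statement.

\begin{proposition}\label{flat}
If $U:M\to\R^n$ is an isometric immersion with $dU(\nu_i)=N_i$, then $\m=0$.
\end{proposition}

\begin{proof}
Since $dU$ is parallel, $\p^2U=O(r^{-\tau-1})$. Hence $dU=O_\infty+O(r^{-\tau})$ for an orthogonal matrix $O_\infty$, which fixes all normals of $P$. Put $V=O_\infty^{-1}U-x$. Then $\la\p_rV,N\ra=0$ on the faces, and $h_{ab}=V_{a,b}+V_{b,a}$ up to quadratic terms that do not contribute to $\m$. For this tensor, the divergence theorem on $S_r$ gives
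\[
\int_{S_r}(h_{ab,b}-h_{bb,a})\mu^a=\int_{S_r}(V_{a,b}-V_{b,a})_{,b}\,\mu^a=\int_{\p S_r}(V_{a,b}-V_{b,a})\mu^aN^b .
\]
So $\m(r)=-2\int_{\p S_r}\la\p_rV,N\ra+o(1)=o(1)$.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{secmain}

We may assume that $\tau\le n-2$ and that $\m$ is finite. We write $a_n=4(n-1)/(n-2)$.

\subsection{Truncating the end}\label{trunc}
In this subsection we assume only that $\omega\ge0$ and that $R,q\ge0$ outside a compact set.

Choose a closed ball $\Bc\subset\Sph^{n-1}$, with centre $o$ and radius $\rho_0<\pi/2$, whose interior contains the images of all the $N_i$. For $0\le t\le1$ define $\Phi_t:\Bc\to\Bc$ by $\Phi_t(\exp_o\xi)=\exp_o(t\xi)$. At distance $\rho$ from $o$, the singular values of $d\Phi_t$ are $t$ and $\sin(t\rho)/\sin\rho$. The latter increases with $\rho$ and is concave in $t$, so
\begin{equation}\label{lip}
\operatorname{Lip}\Phi_t\le1-(1-t)\rho_0\cot\rho_0 .
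\end{equation}

For large $s$, let $\chi=\chi_0(r/s)$ be a cutoff function equal to $1$ for $r\le s$ and to $0$ for $r\ge2s$. Let $g_s=\delta+\chi h$ on $M_\infty$ and $g_s=g$ elsewhere. On $\{s\le r\le2s\}$ we have
\[
\omega(g_s,N)=\chi\omega+O(s^{-2\tau})\ge-Cs^{-2\tau},
\]
and $\angle(N_i,N_j)$ is bounded away from zero on the edges there. We repair this small error by contracting the target. Take a smooth function $t_s\le1$ with
\[
t_s=1-C_0s^{-2\tau}\ \text{ for }r\le2s,\qquad t_s=1\ \text{ for }r\ge3s,\qquad|\nabla t_s|\le Cs^{-2\tau-1},
\]
and put $\widetilde N_i=\Phi_{t_s}(N_i)$. By \eqref{lip}, $\omega(g_s,\widetilde N)\ge0$ everywhere if $C_0$ is a large constant.

The \emph{truncated manifold} is $X=\{r\le7s\}$ with the metric $g_s$. It has one new face $F_0=S_{7s}$, on which we put $\widetilde N_0=\mu$. Since the radial field is tangent to the faces of $P$, $X$ is a manifold with corners. It is complete and has compact boundary. On $\{r\ge3s\}$ it is Euclidean, and $\widetilde N$ is its Gauss map.

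Fix a compact connected domain $K_2\subset\{r\le2\}$ which contains a neighbourhood of the boundary of $\{r\le 2\}$ and has smooth frontier. We may take it as large as we like. Put $K_\rho=K_2\cup\{2\le r\le\rho\}$ and $K=K_{7s}$. If $M$ has only one end, we take $K=X$.

For a linear map $E:T_xX\to\R^n$ at a point of a face, define
\begin{equation}\label{defR}
\Rc(E)=H+\sum_{a,b}A_{ab}\la Ee_a,Ee_b\ra-2\sum_a\la Ee_a,d\widetilde N e_a\ra,
\end{equation}
where $\{e_a\}$ is an orthonormal basis of the face. Diagonalizing $A$ shows that
\begin{equation}\label{alg}
A\ge0,\quad d\widetilde N=LA,\quad\|L\|_{\rm op}\le1\quad\Longrightarrow\quad H\ge|d\widetilde N|_{\tr}\ \text{ and }\ \Rc(E)\ge0 .
\end{equation}

The following is our main technical tool. It is proved in Appendix \ref{app}.

\begin{proposition}\label{key}
Let all quantities refer to $(X,g_s,\widetilde N)$.
\begin{enumerate}
\item[(a)] If $R\ge0$ outside $K$, there is $u\in H^1(K)$, $u\ne0$, with
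\[
Q(u):=\int_K(a_n|\nabla u|^2+Ru^2)+2\int_{\p X}qu^2\le0 .
\]
\item[(b)] If $\Ric=0$ outside $K$, there is an $\R^n$-valued $1$-form $E\in H^1_{\rm loc}(X)$ with $E(\nu_i)=\widetilde N_i$ on each face and
\[
\int_X\big(|\nabla E|^2+\Ric(E,E)\big)+\int_{\p X}\Rc(E)\le Cs^{-n}\Big|\int_{\p X}\widetilde N\Big|^2 .
\]
Here $\Ric(E,E)$ is summed over the $n$ components of $E$, and $C$ depends only on $P$.
\end{enumerate}
\end{proposition}

We next record the effect of the truncation on the curvatures. Let $\mathcal A_s=\{s\le r\le7s\}$ and write
\[
R(g_s)=\chi R+V,\qquad q(g_s,N)=\chi q+W .
\]
The functions $V=O(s^{-\tau-2})$ and $W=O(s^{-\tau-1})$ are supported in $\mathcal A_s$. Apply \eqref{fluxeq} to $g_s$ between $s$ and $2s$. Since $R,q,\omega$ are integrable on $M_\infty$, we get
\begin{equation}\label{total}
\int V+2\int W=-\m+o(1)\qquad\text{as }s\to\infty .
\end{equation}

We also need a Hardy inequality. Integrating $\dv(v^2x/r^2)$, and using the scaled trace inequality on $\mathcal A_s$ for the term on $S_{7s}$, gives
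\begin{equation}\label{hardy}
\int_{\rho\le r\le7s}\frac{v^2}{r^2}\le C\int_{\rho\le r\le7s}|\p v|^2+Cs^{-2}\int_{\mathcal A_s}v^2,\qquad2\le\rho\le s .
\end{equation}

\subsection{The inequality}
Taking $\beta=\beta'=0$ in the next proposition proves that $\m\ge0$. The general case is needed for rigidity.

\begin{proposition}\label{lower}
Given $K_\rho$, there is $C>0$ with the following property. Suppose that $\omega\ge0$, $R\ge\beta$ and $q\ge\beta'$, where $\beta,\beta'$ vanish outside $K_\rho$ and are bounded in absolute value by $\Lambda\le1/C$. Then
\[
\m\ge\int_M\beta+2\int_{\p M}\beta'-C\Lambda^2 .
\]
The same $C$ works for all metrics which agree with $g$ outside $K_\rho$ and are sufficiently $C^0$-close to it.
\end{proposition}

\begin{proof}
Let $u\in H^1(K)$, let $\bar u$ be its mean over $\mathcal A_s$, and put $v=u-\bar u$. Norms are those of $L^2(K)$. The scaled Poincar\'e and trace inequalities give
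\[
s^{-2}\int_{\mathcal A_s}v^2+s^{-1}\int_{\p\mathcal A_s}v^2\le C\|\nabla u\|^2 .
\]
By \eqref{hardy} and the Poincar\'e and trace inequalities on $K_\rho$, we also have
\[
\int_{K_\rho}v^2+\int_{\p M\cap K_\rho}v^2\le C\|\nabla u\|^2,
\]
with $C$ independent of $s$. Expand $u^2=\bar u^2+2\bar uv+v^2$ and write $J=\int\beta+2\int\beta'$. Using \eqref{total} we obtain
\begin{align*}
\int Vu^2+2\int Wu^2&\ge(-\m-o(1))\bar u^2-C\kappa(s)|\bar u|\|\nabla u\|-Cs^{-\tau}\|\nabla u\|^2,\\
\int\beta u^2+2\int\beta'u^2&\ge J\bar u^2-C\Lambda\big(|\bar u|\|\nabla u\|+\|\nabla u\|^2\big).
\end{align*}
Moreover $|d\widetilde N|_{\tr}\le|dN|_{\tr}+C|\nabla t_s|$, and
\[
\int_{\p X}|\nabla t_s|u^2\le C\kappa(s)^2\bar u^2+Cs^{-2\tau}\|\nabla u\|^2 .
\]
On $F_0$ we have $q=0$. Altogether, for $\Lambda$ small and $s$ large,
\[
Q(u)\ge\tfrac12a_n\|\nabla u\|^2+\big(J-C\Lambda^2-\m-o(1)\big)\bar u^2 .
\]
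If $\m<J-C\Lambda^2$, then $Q$ is positive definite for large $s$. This contradicts Proposition \ref{key}(a).
\end{proof}

\subsection{The case of equality}
From now on we assume that \eqref{hyp} holds and $\m=0$.

\begin{lemma}\label{ricci}
We have $\Ric=0$ and $A=[dN]$.
\end{lemma}

\begin{proof}
If $R$ or $q$ were positive somewhere, we could take $\beta$ or $\beta'$ in Proposition \ref{lower} to be a small multiple of a bump function and get $\m>0$. Hence $R=0$ and $q=0$.

Let $\dot g$ be compactly supported away from all intersections of faces. The metric $g+\e\dot g$ has the same mass and the same angles as $g$. Apply Proposition \ref{lower} to it with $\beta=R(g+\e\dot g)$ and $\beta'=q(g+\e\dot g)$, both of size $O(\e)$. By \eqref{var} and \eqref{trace},
\[
0\ge-\e\int_M\la\Ric,\dot g\ra-\e\int_{\p M}\la A-[dN],\dot g\ra-C\e^2 .
\]
Since $\e$ may have either sign and $\dot g$ is arbitrary, the lemma follows.
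\end{proof}

\begin{lemma}\label{frame}
There is a parallel linear isometry $E:TM\to\R^n$ with $E(\nu_i)=N_i$.
\end{lemma}

\begin{proof}
Let $E_s$ be given by Proposition \ref{key}(b). On $M_\infty$ write $E_s=I+B$, where $I=dx$. On $F_0$ we have $B\mu=0$, and no non-zero constant matrix has this property. By compactness and scaling,
\begin{equation}\label{fried}
s^{-2}\int_{\mathcal A_s}|B|^2+s^{-1}\int_{\p\mathcal A_s}|B|^2\le C\int_{\mathcal A_s}|\p B|^2 .
\end{equation}
Also $|\p B|\le C|\nabla E_s|+Cr^{-\tau-1}(1+|B|)$. Combining this with \eqref{hardy} and \eqref{fried}, we find $\rho_1$, independent of $s$, such that
\begin{equation}\label{Bbound}
\int_{\rho\le r\le7s}\Big(|\p B|^2+\frac{|B|^2}{r^2}\Big)\le C\|\nabla E_s\|_{L^2(X)}^2+C\kappa(\rho)^2,\qquad\rho_1\le\rho\le s .
\end{equation}

We estimate the terms in Proposition \ref{key}(b). On $\{r\le s\}$ we have $\Ric=0$. There $t_s$ is constant, so Lemma \ref{ricci} and the polar decomposition of $dN$ show that \eqref{alg} applies. Thus $\Rc(E_s)\ge0$ on this set, and the same is true on $F_0$. On $\mathcal A_s$,
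\[
\Ric(E_s,E_s)\ge V-Cs^{-\tau-2}\big(s^{-\tau}+|B|+|B|^2\big).
\]
On $\p M\cap\mathcal A_s$, $\Rc(I+B)$ is a quadratic polynomial in $B$. For the Euclidean data it equals $\sum A^0_{ab}\la Be_a,Be_b\ra\ge0$. Passing to $(g_s,\widetilde N)$ changes its coefficients by $O(s^{-\tau-1})$. Up to errors $O(s^{-2\tau-1})$, the three terms of \eqref{defR} at $B=0$ are
\[
H(g_s),\qquad H(g_s)-\la A^0,\chi h\ra,\qquad-2\tr A^0+2\la A^0,\chi h\ra .
\]
By \eqref{trace} their sum is $2W+O(s^{-2\tau-1})$. Hence
\[
\Rc(E_s)\ge2W-Cs^{-\tau-1}\big(s^{-\tau}+|B|+|B|^2\big).
\]
Integrating, and using \eqref{total}, \eqref{fried} and \eqref{Bbound} with $\rho=s$, we obtain
\[
\int_X\Ric(E_s,E_s)+\int_{\p X}\Rc(E_s)\ge-o(1)\big(1+\|\nabla E_s\|^2_{L^2(X)}\big).
\]
The Euclidean unit normal integrates to zero over $\p(P\cap\{r\le7s\})$. It follows that $|\int_{\p X}\widetilde N|\le Cs^{n-1-\tau}$, so the right side in Proposition \ref{key}(b) is $O(\kappa(s)^2)$. We conclude that $\|\nabla E_s\|_{L^2(X)}\to0$.

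By \eqref{Bbound} with $\rho=\rho_1$, a subsequence of $E_s$ converges weakly in $H^1_{\rm loc}(M)$ to a parallel form $E$ with $E(\nu_i)=N_i$ and
\[
\int_{r\ge\rho_1}r^{-2}|E-I|^2<\infty .
\]
Thus $E\to I$ along some sequence of points going to infinity. The matrix $EE^*$ is constant, so it is the identity.
\end{proof}

On the universal cover $\widetilde M$ we can write $E=dU$, where $U:\widetilde M\to\R^n$ is a local isometry. In the coordinates $U$ near a boundary point, $\widetilde M$ is the region below the graph of a minimum of finitely many smooth functions. This minimum is semiconcave, and its Hessian is non-positive almost everywhere because $A\ge0$. Hence it is concave, and $\widetilde M$ is locally convex.

Shortest paths in $\widetilde M$ exist by completeness, and by local convexity $U$ maps them to segments. So $U$ is an isometry onto a closed convex set. Deck transformations act on this set by translations. If one of them were non-trivial, balls of radius $\rho$ in $M$ would have volume $O(\rho^{n-1})$, which is incompatible with the end $M_\infty$. Therefore $\widetilde M=M$. Together with Proposition \ref{flat}, this completes the proof of Theorem \ref{main}. \qed

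\section{Non-convex cones}\label{secnon}

This section proves Theorem \ref{counter}. We corrugate a reflex edge while keeping its two faces minimal to second order. On average this decreases the dihedral angle. The gain is converted into scalar curvature, and then into negative mass.

\subsection{Finding a reflex edge}
The cone $P$ has an edge with angle $\theta\in(\pi,2\pi)$. Suppose not. Then $P$ is locally convex outside finitely many subspaces of codimension three. Take a generic polygonal path $x_0,\dots,x_j$ in the interior of $P$, so that the triangles $x_0x_ix_{i+1}$ miss these subspaces. As $x$ moves along the path, the segment $[x_0,x]$ never touches $\p P$. Indeed, at a first contact its intersection with $\p P$ would be open and closed in it, by local convexity, although its endpoints are interior. So $P$ is convex, a contradiction.

Choose $p$ on such an edge, with $|p|>5$, so that $P$ is a wedge in the ball $B(p,5)$. Let $\e>0$ be small and put $D=\e^{-b}$, where $b>0$ is fixed at the end. We write $O^*(\e^j)$ for a quantity bounded by $CD^{c}\e^j$, with $c$ depending only on $n$.

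Put $B_j=B(Dp,jD)$. In $B_5$ write $x=Dp+z+y$, with $z\in\R^{n-2}$ along the edge and $y\in\R^2$ normal to it. The two faces are $\{y=s\eta_i,\ s\ge0\}$, $i=1,2$, and their outward normals satisfy
\[
\la\eta_1,\eta_2\ra=\cos\theta=-\la\nu_1,\nu_2\ra,\qquad\la\eta_1,\nu_2\ra=\la\eta_2,\nu_1\ra=-\sin\theta .
\]

\subsection{Corrugating the edge}
Take an even real function $0\ne\hat w\in C_c^\infty(\R^{n-2}\setminus\{0\})$ and put
\[
w(z,s)=\int\hat w(\xi)e^{i\la\xi,z\ra-|\xi|s}\,d\xi\qquad\text{for }s\ge-1 .
\]
This function is harmonic, and it extends to a Schwartz function on $\R^{n-1}$. Let $w_1=w$ and $w_2=-w$. Let $\zeta$ be a cutoff function at scale $D$, equal to $1$ on $B_1$ and supported in $B_2$. With $\nu_1^*,\nu_2^*$ the basis of $\R^2$ dual to $\nu_1,\nu_2$, define the diffeomorphism
\[
\Psi(x)=x-\e\zeta(x)\sum_{i=1}^2w_i(z,\la y,\eta_i\ra)\,\nu_i^*,
\]
and put $g_1=(\Psi^{-1})^*\delta$. This metric is flat, equals $\delta$ outside $B_2$, and is $\delta+O(\e)$ in every $C^j$ norm.

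In $B_1$ the faces of $\Psi^{-1}(P)$ are the graphs of the harmonic functions $\e w_i$. Outside $B_1$, on these faces, $w_i$ and its derivatives are smaller than any power of $\e$. Hence $H(g_1)=O(\e^3)$.

Put $T=\tan(\theta/2)<0$. The two graphs meet at the parameters $s_1=\e Tw+O(\e^2)$ and $s_2=-\e Tw+O(\e^2)$, where $w=w(z,0)$. Their unit normals are
\[
(1+\e^2|\nabla w_i|^2)^{-1/2}\big(\nu_i-\e\,\p_sw_i\,\eta_i-\e\nabla_zw_i\big).
\]
Up to $O(\e^3)$, the inner product of these normals along the edge is
\begin{multline*}
-\cos\theta+\e\sin\theta\,\big(w_s(z,s_1)-w_s(z,s_2)\big)-\e^2(1-\cos\theta)|\nabla_zw|^2\\
=-\cos\theta+\e^2(1-\cos\theta)\big(2ww_{ss}-|\nabla_zw|^2\big).
\end{multline*}
Since $w_{ss}=-\Delta_zw$, the dihedral angle of $g_1$ is $\theta+\e^2\zeta\vartheta+O(\e^3)$, with the error measured in $C^2$. Here $\vartheta(z)=-T(2w\Delta_zw+|\nabla_zw|^2)$, and
\begin{equation}\label{gain}
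\int_{\R^{n-2}}\vartheta=T\int_{\R^{n-2}}|\nabla_zw(z,0)|^2<0 .
\end{equation}
This is the only place where $\theta>\pi$ is used.

\subsection{Restoring the angle and removing the scalar curvature}
Choose a symmetric tensor $\gamma(y)$ on $\R^2$, supported in the unit disc, whose variations \eqref{var} are $\dot\theta=1$ at the origin and $\dot H=0$ on both rays. To obtain it, cut off a suitable constant tensor. Then correct $\dot H$, which already vanishes near the origin, by a multiple of the identity with the appropriate normal derivative.

For a function $\xi(z)$, the tensor $\xi\gamma$ has $\dot H=0$ and $\dot\theta=\xi$. Let $f$ be the variation $\dot R$ in the direction $-\zeta\vartheta\gamma$, where $\zeta$ is restricted to the edge. It is supported in $B_3$. Integrating \eqref{var} as in Proposition \ref{flux} gives $\int_Pf=-2\int\zeta\vartheta$. So, by \eqref{gain},
\begin{equation}\label{fpos}
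\int_Pf\ge c_0>0\qquad\text{for all small }\e,
\end{equation}
with $c_0$ independent of $\e$.

We transport $f$ to infinity along rays. (Mao and Tao \cite{MT} use related ray integrals to solve the linearized constraint equations.) In polar coordinates $x=r\sigma$, put
\begin{gather*}
\phi=\frac{r^{1-n}}{2(n-1)}\int_0^r(r-t)t^{n-1}f(t\sigma)\,dt,\\
g_2=(1+\e^2\phi)^{4-2n}dr^2+(1+\e^2\phi)^2r^2g_{\Sph^{n-1}} .
\end{gather*}
The function $\phi$ is smooth, vanishes near the origin, and satisfies $\p^j\phi=O^*(1)\,r^{2-n-j}$.

The metric $g_2$ is conformal on spheres, so it has the Euclidean dihedral angles along every edge of $P$. Its faces are minimal, because it induces the Euclidean area element on every conical hypersurface and its normals to these are parallel to the Euclidean ones.

The $\e^2$-term $k$ of $g_2$ satisfies $k-(\tr k)\delta=-2(n-1)\phi\,dr^2$. Hence its linearized scalar curvature is
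\[
-2(n-1)r^{1-n}\p_r^2(r^{n-1}\phi)=-f,
\]
and its contribution to the mass is $-\e^2\int_Pf$.

Now let $g_3=g_1+(g_2-\delta)+\xi\gamma$. By the implicit function theorem, applied at each point of the edge, we can choose $\xi(z)$ so that the dihedral angle of $g_3$ is exactly $\theta$. This function is supported in $\{|z|\le2D\}$, and $\xi=-\e^2\zeta\vartheta+O^*(\e^3)$ in $C^2$.

The terms of order $\e^2$ in $R(g_3)$ cancel. Since $2n-2\ge n+1$, we get
\[
R(g_3)=O^*(\e^3)(1+r)^{-n-1},\qquad H(g_3)=O^*(\e^3).
\]
Outside $B_3$ we have $g_3=g_2$, and so $H(g_3)=0$ there.

\subsection{Absorbing the errors}
Let $\psi$ be the decaying radial solution of $-\Delta\psi=(1+r^2)^{-(n+1)/2}$. It satisfies $\p^j\psi=O(r^{2-n-j})$, and $\p_\nu\psi=0$ on all faces. Let $e$ be the unit vector in the direction of $\nu_1+\nu_2$, so that $\la e,\nu_i\ra>0$. Put
\[
v=\Gamma\big(16+D^{-1}\la y,e\ra-D^{-2}|x-Dp|^2\big),
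\]
where $\Gamma$ is smooth and non-decreasing, $\Gamma=0$ on $(-\infty,0]$ and $\Gamma'=1$ on $[1,\infty)$. Then $v$ is supported in $B_5$. On the faces, $\p_\nu v\ge0$ everywhere and $\p_\nu v\ge c/D$ in $B_3$. Define
\[
g=u^{4/(n-2)}g_3,\qquad u=1+\e^{8/3}v+\e^{7/3}\psi .
\]
The dihedral angles are unchanged. We have
\[
-a_n\Delta_{g_3}u+R(g_3)u=\big(a_n\e^{7/3}+O^*(\e^{8/3})\big)(1+r^2)^{-(n+1)/2}.
\]
The quantity $\frac12a_n\p_{\nu(g_3)}u+H(g_3)u$ is non-negative outside $B_3$. Inside $B_3$ it is at least $c\e^{8/3}/D+O^*(\e^3)$.

Fixing first $b$ and then $\e$ small, we obtain $R(g)>0$ and $H(g)\ge0$. Finally, quadratic terms do not contribute to the mass, so
\[
\m=-\e^2\int_Pf+O(\e^{7/3}),
\]
which is negative by \eqref{fpos}. This proves Theorem \ref{counter}. \qed

\appendix
\section{The proof of Proposition \ref{key}}\label{app}

We rely on the following result.

\begin{theorem}[\cite{WWXZ,JW}]\label{ext}
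Let $(X,g)$ be a connected, oriented, complete Riemannian manifold of dimension $n\ge3$ with non-empty compact smooth boundary, and let $N:\p X\to\Sph^{n-1}$ be smooth. If $R>0$ on $X$ and $H>|dN|_{\tr}$ on $\p X$, then $\deg N=0$.
\end{theorem}

With uniform positive lower bounds, and in particular for compact $X$, this is \cite[Theorem 2.1]{WWXZ}. The general case is \cite[Theorem 3.1]{JW} with trivial weight. We need it only when $M$ has more than one end.

Throughout the appendix $s$ is fixed, and we write $(X,g,N)$ for $(X,g_s,\widetilde N)$. Let $\Sigma$ be the set of points on at least two faces, let $Z$ be the set of points on at least three, and let $d$ be the distance to $Z$. If $Z$ is empty, the steps involving it are omitted.

\begin{lemma}\label{hardyZ}
We have $\int_{\p X}u^2/d\le C\|u\|^2_{H^1(K)}$ for all $u\in H^1(K)$.
\end{lemma}

\begin{proof}
In a chart, $X$ is a convex polyhedron and $Z$ lies in finitely many affine subspaces $\Lambda$ of codimension three. Localize $u$ and extend it to $H^1(\R^n)$. Hardy's inequality gives $\int u^2/d_\Lambda^2\le4\int|\p u|^2$. For any hyperplane $F$, integration along its normals then gives
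\[
\int_Fu^2/d_\Lambda\le\int_{\R^n}\big(2|u||\p u|/d_\Lambda+u^2/d_\Lambda^2\big)\le8\int_{\R^n}|\p u|^2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
There are smooth domains $X_\ell\subset X$, smooth maps $N^\ell:\p X_\ell\to\Sph^{n-1}$ of degree one, open sets $G_\ell\subset\p X_\ell$ and functions $e_\ell\ge1$ on $\p X_\ell\setminus G_\ell$ with the following properties.
\begin{enumerate}
\item[(i)] There are uniformly bi-Lipschitz maps $\Theta_\ell:X\to X_\ell$ which fix $G_\ell$ and equal the identity outside neighbourhoods of $\Sigma$ shrinking to $\Sigma$.
\item[(ii)] We have $G_\ell\subset\p X$ and $N^\ell=N$ on $G_\ell$. Every compact subset of $\p X\setminus\Sigma$ lies in $G_\ell$ for large $\ell$.
\item[(iii)] On $\p X_\ell\setminus G_\ell$, the data $(X_\ell,N^\ell)$ satisfy $q\ge-e_\ell$ and $\Rc(E)\ge-e_\ell(1+|E|^2)$ for all $E$.
\item[(iv)] We have $\int_{\p X_\ell\setminus G_\ell}e_\ell u^2\le\e_\ell\|u\|^2_{H^1(K\cap X_\ell)}$ for all $u$, where $\e_\ell\to0$.
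\end{enumerate}
\end{lemma}

\begin{proof}
The construction depends on a small parameter $\e$ and on a large parameter $\lambda$, which is chosen after $\e$.

\emph{The domains.} We may assume that each $f_i$, $0\le i\le l$, equals $-1$ outside a compact set. Fix a smooth convex function $\varphi$ with $\varphi=0$ on $(-\infty,-1]$, $\varphi'>0$ on $(-1,\infty)$ and $\varphi(0)=1$. Put
\[
X_\lambda=\Big\{\sum_i\varphi(\lambda f_i)\le1\Big\}\subset X .
\]
Call $i$ \emph{active} at a point if $f_i\ge-1/\lambda$ there. Where only one index is active, $\p X_\lambda$ coincides with $\p X$. We call the rest of $\p X_\lambda$ the \emph{rounded part}.

A partition of unity gives a vector field $Y$ with $Yf_i>0$ on $F_i$ for all $i$. On $\p X_\lambda$ some $\varphi(\lambda f_i)$ is at least $1/(l+1)$. Hence, for large $\lambda$,
\[
\Big\la Y,\sum\varphi'(\lambda f_i)\nabla f_i\Big\ra\ge c\sum\varphi'(\lambda f_i)\ge c'>0 .
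\]
So $\p X_\lambda$ is smooth, and along the flow of $Y$ it is a graph over $\p X$. The graph function is uniformly Lipschitz, has size $O(1/\lambda)$, and is supported in a shrinking neighbourhood of $\Sigma$. Compressing the flow lines linearly over a length twice its supremum gives the maps in (i). In particular, the area of the rounded part tends to zero, and the Poincar\'e and trace inequalities hold uniformly on $K\cap X_\lambda$.

The normal $\nu$ of $\p X_\lambda$ is a non-negative combination of the vectors $\nu_i=\nabla f_i/|\nabla f_i|$ with $i$ active. Its second fundamental form is
\begin{equation}\label{Aplus}
A=A^++O(1),\qquad A^+=\frac{\lambda\sum\varphi''(\lambda f_i)\,df_i\otimes df_i}{|\sum\varphi'(\lambda f_i)\nabla f_i|},\qquad0\le A^+\le C\lambda .
\end{equation}

\emph{The maps.} A logarithmic cutoff gives a smooth function which equals $1$ near $Z$, vanishes for $d\ge\e$, and has gradient at most $\e/d$. Multiplying it by a fixed radial cutoff and subtracting from $1$, we get a smooth $t:X\to[0,1]$ such that
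\begin{itemize}
\item $t=0$ near $Z\cap\{r\le5s\}$;
\item $t=1$ where $d\ge\e$ or $r\ge6s$;
\item $1+|\nabla t|\le C\e/d$ on $\{d\le\e\}$, with $C$ independent of $\e$.
\end{itemize}
Extend each $N_i$, $i\ge1$, to a neighbourhood of $F_i$, with values in $\Bc$ and with $N_i=\nu_i$ for $r\ge4s$. For large $\lambda$ we define $N^\lambda$ by three formulas.
\begin{enumerate}
\item Where $t=0$, put $N^\lambda=o$.
\item Where $r>4s$, put $N^\lambda=\Phi_t(\nu)$, with $\Phi_1$ the identity of $\Sph^{n-1}$. Note that $\nu\in\Bc$ there unless the index $0$ is active.
\item Where $r<5s$, outside a small neighbourhood of $Z$ on which $t=0$, at most two indices are active. If only $i$ is active, put $N^\lambda=\Phi_t(N_i)$. If $i$ and $j$ are active, then $\nu(x)$ lies on the short arc from $\nu_i(x)$ to $\nu_j(x)$. Let $\Pi(x,\cdot)$ map this arc, proportionally to arc length, onto the short arc from $N_i(x)$ to $N_j(x)$, and put $N^\lambda=\Phi_t(\Pi(x,\nu))$.
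\end{enumerate}
The formulas agree on overlaps and define a smooth map.

\emph{The estimates.} Extend $\Pi(x,\cdot)$ off the arc by nearest point projection to its great circle. Then, locally on the rounded part, $N^\lambda$ is a smooth function of $(x,\nu)$ which does not depend on $\lambda$. Thus $dN^\lambda=LA+O(1)$, where $L$ is the derivative in $\nu$ and the constants may depend on $\e$.

In cases (1) and (2) we have $\|L\|_{\rm op}\le1$. In case (3) the point is within $O(1/\lambda)$ of an edge, on which $\omega\ge0$. Hence
\[
\|L\|_{\rm op}\le\angle(N_i,N_j)/\angle(\nu_i,\nu_j)\le1+O(1/\lambda).
\]
By \eqref{Aplus} it follows that, in all cases, $dN^\lambda=L'A^++O(1)$ with $\|L'\|_{\rm op}\le1$. By \eqref{alg}, property (iii) holds on the rounded part with $e$ equal to a constant $C_\e$. By H\"older's inequality and the trace embedding into $L^{2(n-1)/(n-2)}$, this part contributes $o(1)\|u\|_{H^1}^2$ to (iv) as $\lambda\to\infty$.

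Let $G$ be the set where only one index is active and $d>\e$. At the remaining points only one index is active and $d\le\e$. There $A$ is bounded and $N^\lambda=\Phi_t(N_i)$, so (iii) holds with $e=C\e/d$. By Lemma \ref{hardyZ}, applied to $u\circ\Theta$, these points contribute at most $C\e\|u\|^2_{H^1}$ to (iv). We now take $\e=1/\ell$, and then $\lambda$ large.

\emph{The degree.} We count the preimages of $-o$. Where the index $0$ is not active, $N^\lambda$ lies in $\Bc$, which does not contain $-o$. Where only $0$ is active, $N^\lambda=\mu$, and there is exactly one preimage, $-7so$, which is regular and positive.

Suppose that, along a sequence $\lambda\to\infty$, there were preimages at which $0$ and another index are active. In the limit we would get $-o=b_0\mu+\xi$ at a point of $F_0\cap\p P$, where $b_0\ge0$ and $\xi$ is a non-negative combination of normals of $P$ at that point. Since $\xi\perp\mu$, we have $|\xi|^2=-\la o,\xi\ra\le0$. Then $-o=\mu\in\p P$, which is false. So the degree is one.
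\end{proof}

Write $K^\ell=K\cap X_\ell$. We shall use the following consequence of (i) twice. If $u_\ell$ is bounded in $H^1(K^\ell)$, then a subsequence of $u_\ell\circ\Theta_\ell$ converges to some $u$ weakly in $H^1(K)$, and strongly in $L^2(K)$ and $L^2(\p X)$. Moreover $\int_K|\nabla u|^2\le\liminf\int_{K^\ell}|\nabla u_\ell|^2$, as one sees by restricting to compact subsets of $K\setminus\Sigma$. The same holds for $1$-forms.

\begin{proof}[Proof of Proposition \ref{key}(a)]
Let $Q_\ell$ be the form $Q$ of $(X_\ell,N^\ell)$ on $H^1(K^\ell)$. We claim that it is not coercive.

Suppose that it is. Take a smooth function $\hat q<q$ on $\p X_\ell$, so close to $q$ that coercivity persists. Let $\hat R$ be the product of $R$ with a compactly supported cutoff function equal to $1$ on $K$. Then $\hat R\le R$ everywhere and $\hat R\ge0$ outside $K$. The form
\[
\hat Q(u)=\int_{X_\ell}(a_n|\nabla u|^2+\hat Ru^2)+2\int_{\p X_\ell}\hat qu^2
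\]
is bounded and coercive on the Hilbert space $\mathcal H=\{u\in H^1_{\rm loc}(X_\ell):\nabla u\in L^2\}$, with squared norm $\int_{X_\ell}|\nabla u|^2+\int_{K^\ell}u^2$.

Choose a smooth function $\sigma>0$ decaying so fast that $u\mapsto\int\sigma|u|$ is bounded on $\mathcal H$. Let $u$ be the unique minimizer of $\hat Q(u)-2\int\sigma u$. Comparison with $|u|$ gives $u\ge0$. The function $u$ is smooth and solves
\[
-a_n\Delta u+\hat Ru=\sigma,\qquad\tfrac12a_n\p_\nu u+\hat qu=0 .
\]
By the strong maximum principle and Hopf's lemma, $u>0$. If $c$ is the minimum of $u$ on $K^\ell\cup\operatorname{supp}\hat R$, comparison with $\max(u,c)$ gives $u\ge c$ everywhere. Hence $u^{4/(n-2)}g$ is complete. It has positive scalar curvature and satisfies $H>|dN^\ell|_{\tr}$. This contradicts Theorem \ref{ext} and proves the claim.

We can therefore choose $u_\ell$ with $\|u_\ell\|_{H^1(K^\ell)}=1$ and $Q_\ell(u_\ell)\le1/\ell$. Let $u$ be a limit as above. By (ii)--(iv),
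\[
a_n\limsup\int_{K^\ell}|\nabla u_\ell|^2+\int_KRu^2+2\int_{\p X}qu^2\le0 .
\]
Thus $Q(u)\le0$. If $u$ were zero, this inequality would give $\|u_\ell\|_{H^1(K^\ell)}\to0$. So $u\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(b)]
Fix a smooth function $w$, compactly supported in the interior of $\{3s<r<4s\}$, with $\int w=1$ and $\int w^2\le Cs^{-n}$. Put $\sigma_\ell=\int_{\p X_\ell}N^\ell$. By (ii) and (iv), $\sigma_\ell\to\int_{\p X}N$.

The Riesz representation theorem in $\mathcal H/\R$ gives a smooth map $U_\ell:X_\ell\to\R^n$ with
\[
\Delta U_\ell=w\sigma_\ell,\qquad\p_\nu U_\ell=N^\ell .
\]
By the uniform Poincar\'e and trace inequalities, $E_\ell=dU_\ell$ is bounded in $L^2(X_\ell)$. Reilly's formula \cite{Re}, summed over the components of $U_\ell$, reads
\[
\int_{X_\ell}\big(|\nabla E_\ell|^2+\Ric(E_\ell,E_\ell)\big)+\int_{\p X_\ell}\Rc(E_\ell)=|\sigma_\ell|^2\int w^2 .
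\]
There is no contribution from the other ends. Indeed, there $\Ric=0$, $U_\ell$ is harmonic and $E_\ell\in L^2$, so Bochner's formula with the usual cutoff functions gives $\nabla E_\ell\in L^2$ and the cutoff terms tend to zero. By (iii) and (iv),
\[
\int_{X_\ell}\big(|\nabla E_\ell|^2+\Ric(E_\ell,E_\ell)\big)+\int_{G_\ell}\Rc(E_\ell)\le|\sigma_\ell|^2\int w^2+C\e_\ell\big(1+\|E_\ell\|^2_{H^1(K^\ell)}\big).
\]
On $G_\ell$ we have $|\Rc(E_\ell)|\le C(1+|E_\ell|^2)$, uniformly in $\ell$. The trace inequality
\[
\int_{\p X_\ell}|E_\ell|^2\le\alpha\|\nabla E_\ell\|_{L^2}^2+C_\alpha\|E_\ell\|_{L^2}^2,
\]
with $\alpha$ small, now shows that $E_\ell$ is bounded in $H^1(X_\ell)$. Let $E$ be a limit. The strong convergence of the traces gives $E(\nu_i)=N_i$ and $\int_{G_\ell}\Rc(E_\ell)\to\int_{\p X}\Rc(E)$. The Ricci term converges, the gradient term is lower semicontinuous, and the required inequality follows.
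\end{proof}

\end{document}
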